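\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\counterwithout{subsection}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[subsection]
\newtheorem{defn}[para]{Definition}
\newtheorem{lem}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}
\newtheorem{thm}[para]{Theorem}

\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Pred}{\mathrm{Pred}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\HoF}{\mathrm{HoF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\wedgeq}{{\wedge}^{=}}
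\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\To}{\Rightarrow}

\title{Homotopies in Grothendieck fibrations\\ as natural transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Helfer showed that the base of a Grothendieck fibration with finite products and equality is a 2-category whose 2-cells are the proofs of equality. We give a short proof by identifying these 2-cells with natural transformations between substitution functors, so that the 2-category axioms are inherited from $\Cat$. We also give short proofs that the construction applies to every model category and recovers its homotopy 2-category.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Our purpose is to give a simpler proof of the main theorem of Helfer's paper \cite{helfer}. The theorem concerns \emph{$\wedgeq$-fibrations} $\fC\colon\C\to\B$, that is, fibrations with finite products and with equality objects $\Eq_B$ in the sense of Lawvere \cite{lawvere}. A \emph{homotopy} between morphisms $f,g\colon A\to B$ of $\B$ is a morphism $\top_A\to\Eq_B$ over $\br{f,g}$. The theorem says that the homotopies are the 2-cells of a 2-category structure on $\B$. Moreover, they are invertible, the finite products of $\B$ are 2-categorical products, and $\fC$ extends to a 1-discrete 2-fibration. The homotopy categories of the slices of a model category form such a fibration over the fibrant objects, and on the cofibrant-fibrant objects the resulting 2-category is Quillen's. We prove all of these statements, under the same hypotheses and with the same composition operations.

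The proof in \cite{helfer} defines the two compositions and then establishes their laws one by one. It constructs cocartesian morphisms into iterated equality objects over $B^3$ and $B^4$, and has separate diagram chases for the unit laws, the two associative laws, interchange and inverses. A further series of chases shows that homotopies act on the fibers compatibly with both compositions.

We start from the action on the fibers instead. A \emph{transport} from $f$ to $g$ is a family of maps
\[
  P(y,fa)\to P(y,ga),
\]
one for each predicate $P(y,b)$ with a parameter $y$, which is natural in the predicate and the parameter, and is the identity when $P$ does not depend on $b$. Transports are natural transformations, so they form a 2-category with no laws left to verify. A homotopy gives a transport by substitution of equals, and a transport gives a homotopy by evaluation at reflexivity. These constructions are mutually inverse, because substitution of equals is itself a map of predicates, and so every transport commutes with it. The same observation yields the inverses and the products.

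Several of the ingredients are known. The idea that equality amounts to transport along all predicates goes back to Leibniz. In type theory, Abel, Cockx, Devriese, Timany and Wadler \cite{abel} prove a version for proofs of equality using parametricity, and Rijke \cite{rijke} and Escard\'o \cite{escardo} treat identity types through the Yoneda lemma. Our Proposition~\ref{prop:yoneda} is an analogue of these results which needs no function types, dependent types or universes. The substitution map of \S\ref{para:subst} is the ``strict parametrised carrier'' of Emmenegger, Pasquali and Rosolini \cite{epr}. Its parameter-free case and evaluation at reflexivity both occur in \cite[\S\S6,~8]{helfer}, after the 2-category has been built. Adjoining a variable to a fibration, as in the proof of Proposition~\ref{prop:transports}, was studied by Hermida and Jacobs \cite{hermida}. The construction of the fibration of a model category from the homotopy categories of its slices is due to Cagne \cite{cagne}. Den Besten \cite{denbesten} constructs a related groupoid enrichment of path categories, again by checking each law.

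What appears to be new is the identification of homotopies with transports in an arbitrary $\wedgeq$-fibration, and its use to obtain the 2-category. No result of \cite{helfer} is used. We do not revisit the two supplementary characterizations of the 2-category given there, by internal categories and by a universal property.

The plan is as follows.

\textbf{Part~\ref{part:main}:} We prove the main theorem (Theorem~\ref{thm:main}) and its three complements. Only the Yoneda lemma and the 2-category $\Cat$ are taken for granted.

\textbf{Part~\ref{part:model}:} We check that a model category gives a $\wedgeq$-fibration.

\textbf{Part~\ref{part:quillen}:} We compare the resulting 2-category with Quillen's.

\subsection{Preliminaries on fibrations}

For the basic theory of fibrations, see \cite{jacobs}. Let $\fC\colon\C\to\B$ be a fibration such that $\B$ has finite products and the fibers have finite products $\top_B$ and $\wedge$, preserved by pullback. We work in a universe in which $\C$ and $\B$ are small.

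\begin{para}\emph{$\wedgeq$-fibrations.}
We call $\fC$ a \emph{$\wedgeq$-fibration} if there are morphisms $\rho_B\colon\top_B\to\Eq_B$ over the diagonals $\Delta_B\colon B\to B\times B$ with the following property.
\begin{enumerate}[label=(E)]
\item Let $R$ lie over $Y\times B\times B$, put $\delta=\id_Y\times\Delta_B$, and let $\pi\colon Y\times B\times B\to B\times B$ be the projection. Then the morphism
\[
  \delta^*R\to R\wedge\pi^*\Eq_B
\]
over $\delta$, induced by the cartesian morphism $\delta^*R\to R$ and by $\delta^*R\to\top_B\xrightarrow{\rho_B}\Eq_B$, is cocartesian.
\end{enumerate}
For $R$ terminal, (E) says that $\rho_B$ and its pullbacks along product projections are cocartesian. For general $R$, it is Frobenius reciprocity for these pullbacks. So this is the definition of \cite[\S1.7]{helfer}, written as one condition. We fix the morphisms $\rho_B$.
\end{para}

\begin{para}\label{para:pred}\emph{Predicates.}
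We will calculate with generalized elements. An object of the comma category $\fC\downarrow B$ consists of an object $\Gamma$ of $\C$, called the \emph{stage}, and a morphism $b\colon\fC(\Gamma)\to B$. For $P$ over $B$, put
\[
  P(b)=\{\text{morphisms }\Gamma\to P\text{ over }b\},
\]
leaving $\Gamma$ implicit. This is the presheaf on $\fC\downarrow B$ represented by $(P,\id_B)$. A \emph{predicate} on $B$ is a presheaf isomorphic to one of this form, and a \emph{map} of predicates is a natural transformation. By the Yoneda lemma, the category $\Pred(B)$ of predicates is equivalent to the fiber over $B$. We use three facts.
\begin{enumerate}[label=(\roman*)]
\item If $u\colon A\to B$ and $Q$ is a predicate on $B$, then $(u^*Q)(a)=Q(ua)$ defines a predicate on $A$, by the universal property of a cartesian lift of $u$. This makes $\Pred\colon\B^\op\to\Cat$ a strict functor. (It is a form of the Giraud--B\'enabou splitting; see \cite{streicher}.)
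\item Pointwise finite products of predicates are predicates. They are represented by $\top_B$ and $P\wedge Q$, since pullback preserves these.
\item By the Yoneda lemma, maps $P(a)\to Q(ua)$ correspond to morphisms $P\to Q$ over $u$, which act by composition.
\end{enumerate}
A predicate on a product is written $P(y,b)$, and so on.
\end{para}

\begin{para}\label{para:ind}\emph{Induction.}
Write $\refl_b\in\Eq(b,b)$ for the natural family given by $\rho_B$. Let $P$ and $Q$ be predicates on $Y\times B$ and $Y\times B\times B$. For $R(y,b,b')=P(y,b)$, the cocartesian morphism in (E) is $p\mapsto(p,\refl_b)$. Its universal property, which we call \emph{induction}, reads:
\begin{quote}
For every map $n\colon P(y,b)\to Q(y,b,b)$ there is a unique map
\[
  m\colon P(y,b)\times\Eq(b,b')\to Q(y,b,b')
\]
such that $m(p,\refl_b)=n(p)$.
\end{quote}
Taking $Y$ and $P$ terminal, we see that a map $\Eq(b,b')\to Q(b,b')$ is freely determined by its value on $\refl_b$.
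\end{para}

\section{The 2-category of a fibration}\label{part:main}

We first make $\B$ into a 2-category without mentioning equality (\S\ref{sec:transports}). We then show that its 2-cells are the homotopies (\S\ref{sec:homotopies}), and read off its further properties (\S\ref{sec:further}). Throughout, $\fC$ is a $\wedgeq$-fibration.

\subsection{Transports}\label{sec:transports}

\begin{defn}
Let $f,g\colon A\to B$. A \emph{transport} $\theta\colon f\To g$ assigns to each object $Y$ of $\B$ and each predicate $P$ on $Y\times B$ a map
\[
  \theta_P\colon P(y,fa)\to P(y,ga)
\]
of predicates on $Y\times A$, subject to two conditions.
\begin{enumerate}[label=(T\arabic*)]
\item For each $v\colon Y\to Y'$ and each map $r\colon P(y,b)\to P'(vy,b)$, we have $\theta_{P'}(rp)=r(\theta_Pp)$.
\item If $P$ does not depend on $b$, that is, $P(y,b)=P_0(y)$, then $\theta_P$ is the identity.
\end{enumerate}
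We call $y$ the \emph{parameter} and $b$ the \emph{moving variable}, and often omit the subscript $P$. By (T1), $\theta$ is unaffected by adding unused parameters, and it acts on a product of predicates factor by factor (take $r$ to be a projection). By (T2), it fixes each factor in which the moving variable does not occur.
\end{defn}

\begin{prop}\label{prop:transports}
The transports are the 2-cells of a 2-category structure on $\B$. Identities and vertical composites are formed componentwise. For $f,g\colon A\to B$ and $h,k\colon B\to C$, the horizontal composite $\varphi\circ\theta$ of $\theta\colon f\To g$ and $\varphi\colon h\To k$ has components
\begin{equation}\label{eq:horizontal}
  P(y,hfa)\xrightarrow{\ \varphi_P\ }P(y,kfa)\xrightarrow{\ \theta_{P(y,kb)}\ }P(y,kga).
\end{equation}
\end{prop}

\begin{proof}
Let $\K$ be the 2-category of strict functors $\B^\op\to\Cat$, strict natural transformations and modifications. Its compositions are those of $\Cat$, taken componentwise. Consider the strict coslice 2-category $\Pred/\K$. Its objects are the 1-cells $i\colon\Pred\to F$, its 1-cells are commutative triangles, and its 2-cells are the modifications whose whiskering with $i$ is an identity.

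Put $F_B=\Pred(-\times B)$, which lies under $\Pred$ by substitution along the projections $Y\times B\to Y$, and put $F_f=(\id\times f)^*$. This is a functor from $\B^\op$ to $\Pred/\K$. Hence $\B$ becomes a 2-category if we take the 2-cells $f\To g$ to be the 2-cells $F_f\To F_g$.

Such a 2-cell is a family $\theta_P$ which is natural in $P$, commutes with substitution in $y$, and satisfies (T2). The first two conditions are the cases $v=\id$ and $r=\id$ of (T1). They imply (T1), since every $r$ is a composite of one map of each kind. Finally, \eqref{eq:horizontal} is the usual formula for the horizontal composite of natural transformations.
\end{proof}

\subsection{Homotopies as transports}\label{sec:homotopies}

\begin{defn}\label{defn:homotopy}
For $f,g\colon A\to B$, a \emph{homotopy} $\alpha\colon f\To g$ is a morphism $\top_A\to\Eq_B$ over $\br{f,g}$, or equivalently a natural family $\alpha_a\in\Eq(fa,ga)$. Given also $\beta\colon g\To g'$, and $\gamma\colon h\To k$ with $h,k\colon B\to C$, the identity, vertical composite and horizontal composite of \cite[\S\S2,~4]{helfer} are
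\[
  (1_f)_a=\refl_{fa},\qquad
  (\beta\cdot\alpha)_a=\tr(\alpha_a,\beta_a),\qquad
  (\gamma\circ\alpha)_a=\check\gamma(\alpha_a).
\]
Here $\tr\colon\Eq(y,b)\times\Eq(b,b')\to\Eq(y,b')$ is the unique map with $\tr(\refl_b,\refl_b)=\refl_b$, and $\check\gamma\colon\Eq(b,b')\to\Eq(hb,kb')$ is the unique map with $\check\gamma(\refl_b)=\gamma_b$. These maps exist and are unique by induction, applied twice for $\tr$ and once for $\check\gamma$.
\end{defn}

\begin{para}\label{para:subst}\emph{Substitution of equals.}
For a predicate $P$ on $Y\times B$, induction gives a unique map
\begin{equation}\label{eq:subst}
  P(y,b)\times\Eq(b,b')\to P(y,b'),\qquad(p,e)\mapsto e_*p,
\end{equation}
with $\refl_*p=p$. It satisfies:
\begin{enumerate}[label=(\alph*)]
\item $e_*(rp)=r(e_*p)$ for every map $r\colon P(y,b)\to P'(vy,b)$;
\item $e_*p=p$ if $P$ does not depend on $b$;
\item $e_*\refl_b=e$, where $P(y,b)=\Eq(y,b)$.
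\end{enumerate}
In each case the two sides are maps which agree when $e=\refl_b$, so they are equal by induction.
\end{para}

By (a) and (b), a homotopy $\alpha\colon f\To g$ gives a transport $\alpha_*\colon f\To g$, namely $p\mapsto(\alpha_a)_*p$. Conversely, a transport $\theta\colon f\To g$ has a component $\theta_\Eq\colon\Eq(y,fa)\to\Eq(y,ga)$. Setting $y=fa$, we obtain a homotopy $|\theta|$ with
\[
  |\theta|_a=\theta_\Eq(\refl_{fa}).
\]

\begin{prop}\label{prop:yoneda}
The assignments $\alpha\mapsto\alpha_*$ and $\theta\mapsto|\theta|$ are mutually inverse bijections between homotopies and transports from $f$ to $g$.
\end{prop}

\begin{proof}
We have $|\alpha_*|=\alpha$ by (c). Now let $\theta$ be a transport. Apply (T1) to the map \eqref{eq:subst}, with $b'$ as the moving variable and $v$ the projection $(y,b)\mapsto y$. The factor $P(y,b)$ does not depend on $b'$, so $\theta$ fixes it, and we get
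\[
  \theta_P(e_*p)=(\theta_\Eq e)_*p\qquad\text{for }p\in P(y,b),\ e\in\Eq(b,fa).
\]
Putting $b=fa$ and $e=\refl_{fa}$ gives $\theta_Pp=(|\theta|_a)_*p$. Thus $\theta=|\theta|_*$.
\end{proof}

\begin{thm}\label{thm:main}
The homotopies, with the operations of Definition~\ref{defn:homotopy}, are the 2-cells of a 2-category structure on $\B$. This 2-category is isomorphic to the 2-category of transports.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:transports} and~\ref{prop:yoneda}, we need only see that $\theta\mapsto|\theta|$ takes the operations on transports to those of Definition~\ref{defn:homotopy}. The identity transport goes to $1_f$ by definition.

By (c), we have $|\beta_*\alpha_*|_a=(\beta_a)_*\alpha_a$. The map $(e,e')\mapsto e'_*e$ sends $(\refl,\refl)$ to $\refl$, so it is $\tr$. Hence $|\beta_*\alpha_*|=\beta\cdot\alpha$.

Finally, \eqref{eq:horizontal} and (c) give
\[
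  |\gamma_*\circ\alpha_*|_a
  =\alpha_*(\gamma_{fa})
  =\alpha_*(\check\gamma\,\refl_{fa})
  =\check\gamma(\alpha_*\refl_{fa})
  =\check\gamma(\alpha_a),
\]
where the third equality is (T1) for $\check\gamma\colon\Eq(y,b)\to\Eq(hy,kb)$, with $v=h$.
\end{proof}

Transports do not involve the morphisms $\rho_B$. So, up to a canonical isomorphism, the 2-category does not depend on how these are chosen.

\subsection{Inverses, products and 1-discrete 2-fibrations}\label{sec:further}

By Theorem~\ref{thm:main}, we may work with transports. The first two results come from repeating the proof of Proposition~\ref{prop:yoneda} with a different moving variable.

\begin{thm}
Every 2-cell of $\B$ is invertible.
\end{thm}

\begin{proof}
Let $\theta\colon f\To g$. Apply (T1) to \eqref{eq:subst}, this time with $b$ moving and $(y,b')$ as parameter. The codomain does not depend on $b$, so
\[
  (\theta e)_*(\theta p)=e_*p\qquad\text{for }p\in P(y,fa),\ e\in\Eq(fa,b'),
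\]
where $\theta e\in\Eq(ga,b')$. Put $b'=fa$ and $e=\refl_{fa}$. Then $\beta_a=\theta e$ is a homotopy $g\To f$, independent of $P$, and $\beta_*(\theta p)=p$. So every 2-cell has a left inverse. A category in which every morphism has a left inverse is a groupoid.
\end{proof}

\begin{thm}
The finite products of $\B$ are 2-categorical products. That is, each hom-category $\B(A,1)$ is terminal, and the projections induce isomorphisms of categories $\B(A,B_1\times B_2)\cong\B(A,B_1)\times\B(A,B_2)$.
\end{thm}

\begin{proof}
Only the 2-cells need attention. A predicate on $Y\times1$ does not depend on its second variable, so the first claim follows from (T2).

Let $\theta\colon\br{f_1,f_2}\To\br{g_1,g_2}$, and let $\theta_i\colon f_i\To g_i$ be its whiskering with the $i$th projection. By \eqref{eq:horizontal}, $\theta_i$ is the restriction of $\theta$ to predicates of the form $Q(y,b_i)$. Apply (T1) to the map
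\[
  P(y,b_1,b_2)\times\Eq(b_1,b_1')\times\Eq(b_2,b_2')\to P(y,b_1',b_2'),
  \qquad(p,e_1,e_2)\mapsto(e_2)_*(e_1)_*p,
\]
with $(b_1',b_2')$ moving, and put $b_i=f_ia$ and $e_i=\refl_{f_ia}$. This gives $\theta p=(|\theta_2|_a)_*(|\theta_1|_a)_*p$. So $\theta$ is determined by $\theta_1$ and $\theta_2$.

Conversely, given any transports $\theta_i\colon f_i\To g_i$, define $\theta_P$ to be the composite
\[
  P(y,f_1a,f_2a)\xrightarrow{\ \theta_1\ }P(y,g_1a,f_2a)\xrightarrow{\ \theta_2\ }P(y,g_1a,g_2a),
\]
where each step moves one of $b_1,b_2$ and counts the other as part of the parameter. Each step satisfies (T1) and (T2), so $\theta$ is a transport. On a predicate $Q(y,b_i)$, one step is $\theta_i$ and the other is the identity by (T2). So $\theta$ has the prescribed whiskerings.
\end{proof}

\begin{thm}
The fibration $\fC$ extends to a \emph{1-discrete 2-fibration}. That is, it extends to a 2-functor $\C\to\B$ such that, for each $\alpha\colon f\To g$ and each $p\colon P\to Q$ over $f$, there is exactly one 2-cell over $\alpha$ with domain $p$. The codomain of this 2-cell is $\alpha_*p$, where $p$ is regarded as an element of $Q(f)$ at stage $P$.
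\end{thm}

In the language of \cite[\S6]{helfer}, $\alpha_*p$ is the morphism to which $p$ is $\alpha$-related.

\begin{proof}
We use transports with $Y=1$. For $p,q\colon P\to Q$ over $f,g$, define a 2-cell $p\To q$ to be a transport $\theta\colon f\To g$ with $\theta p=q$. These include the identities and are closed under vertical composition. For horizontal composition, let $r\colon Q\to R$ lie over $h$, and let $\varphi\colon h\To k$. Then
\[
  (\varphi\circ\theta)(rp)=\theta(\varphi(rp))=\theta((\varphi r)p)=(\varphi r)(\theta p).
\]
The equalities hold by \eqref{eq:horizontal}, by naturality of $\varphi_R$ in the stage, and by (T1) for the map $\varphi r\colon Q(b)\to R(kb)$. So $\C$ inherits a 2-category structure from $\B$, and $\fC$ becomes a 2-functor. The lifting property holds by definition.
\end{proof}

\section{The fibration of a model category}\label{part:model}

Let $\M$ be a model category in the sense of \cite[\S10]{helfer}, so that only finite limits and colimits are required. We construct its fibration fiber by fiber, as in \cite{cagne}, and verify (E) directly. No model structure on the arrow category is needed.

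\subsection{The fibration \texorpdfstring{$\HoF(\M)$}{HoF(M)}}

\begin{para}\label{para:facts}\emph{Model categories.}
Each slice $\M/A$ is a model category, with the three classes of maps inherited from $\M$. For $u\colon A\to B$, the functor $u_!\colon\M/A\to\M/B$ of composition with $u$ preserves weak equivalences, and is left Quillen with right adjoint the pullback $u^*$. We use the following standard facts.
\begin{enumerate}[label=(M\arabic*)]
\item For a fibration $Z\to B$ and any $X$ over $A$, composition with $u^*Z\to Z$ is a bijection $\Ho(\M/A)(X,u^*Z)\to\Ho(\M/B)(u_!X,Z)$. This is the derived adjunction \cite[\S I.4]{quillen}.
\item In any model category, finite products of fibrant objects are products in the homotopy category \cite[Example~1.3.11]{hovey}.
\item In any model category, for $X$ cofibrant and $Z$ fibrant, the morphisms $X\to Z$ of the homotopy category are the left homotopy classes of maps, with respect to any one cylinder. If one map in a class lifts along a fibration $J\to Z$, then all do \cite[\S I.1]{quillen}.
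\item The pullback along a fibration of a weak equivalence between fibrant objects is a weak equivalence \cite[p.~428]{brown}.
\end{enumerate}
A \emph{path object} for $B$ is a factorization of $\Delta_B$ as a weak equivalence $s\colon B\to B^I$ followed by a fibration $\br{d_1,d_2}\colon B^I\to B\times B$. Dually, a \emph{cylinder} for $A$ is a factorization of the codiagonal as a cofibration $[\partial_1,\partial_2]\colon A+A\to A\times I$ followed by a weak equivalence $\sigma\colon A\times I\to A$.
\end{para}

\begin{defn}
Let $\HoF(\M)$ be the Grothendieck construction of the strict covariant functor $A\mapsto\Ho(\M/A)$, $u\mapsto u_!$. An object over $A$ is a map $X\to A$, and a morphism $X\to Z$ over $u\colon A\to B$ is a morphism $u_!X\to Z$ in $\Ho(\M/B)$. The former is cocartesian exactly when the latter is invertible. In particular, a commutative square in $\M$ gives a morphism of $\HoF(\M)$, which is cocartesian if its top edge is a weak equivalence.
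\end{defn}

In \cite[\S11]{helfer}, the total category is defined as the localization of the arrow category $\M^\to$ at the squares with top edge a weak equivalence and bottom edge an isomorphism. Equivalently, it is the localization at the weak equivalences of the slices. The two definitions agree. Indeed, $\M^\to$ is the Grothendieck construction of $A\mapsto\M/A$, so a functor out of it is a family of functors $G_A$ on the slices together with natural transformations $G_A\To G_Bu_!$, functorial in $u$. These data descend, uniquely, to the categories $\Ho(\M/A)$ exactly when each $G_A$ inverts weak equivalences.

Helfer also restricts to the objects $X\to A$ which are fibrations. This gives an equivalent fibration, since every object is isomorphic in its fiber to one of these.

\begin{thm}\label{thm:model}
The restriction of $\HoF(\M)$ to the fibrant objects of $\M$ is a $\wedgeq$-fibration, with $\rho_B$ given by any path object $s\colon B\to B^I$.
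\end{thm}

\begin{proof}
By (M1), each $u_!\colon\Ho(\M/A)\to\Ho(\M/B)$ has a right adjoint, given on fibrations by pullback. So $\HoF(\M)$ is a fibration, and pullback squares of fibrations are cartesian. By (M2), the fibers have finite products: $\top_A$ is $\id_A$, and $\wedge$ is given on fibrations by the fiber product. The pullback functors preserve these because they are right adjoints. The fibrant objects are closed under finite products.

To check (E), we may assume that $R\to Y\times B\times B$ is a fibration. The morphism in (E) is then given by
\[
  \id\times s\colon R\times_{B\times B}B\to R\times_{B\times B}B^I.
\]
Since $Y$ is fibrant, $R\to B\times B$ is a fibration, and hence so is $R\times_{B\times B}B^I\to B^I$. The map $\id\times s$ is the pullback of $s$ along this last fibration. As $B$ and $B^I$ are fibrant, it is a weak equivalence by (M4), and so it gives a cocartesian morphism.
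\end{proof}

\section{The homotopy 2-category of a model category}\label{part:quillen}

In $\Ho(\M/B\times B)$, the map $s$ identifies any path object with $(B,\Delta_B)$. We may therefore take $\Eq_B=(B,\Delta_B)$, with $\rho_B$ given by $\id_B$. A 2-cell $f\To g$ of Theorem~\ref{thm:main} is then just a morphism
\[
  (A,\br{f,g})\to(B,\Delta_B)\quad\text{in }\Ho(\M/B\times B).
\]
This description lets us compare with Quillen's homotopies on all path objects at once. In this part, $A$, $A'$, $B$ and $C$ are cofibrant and fibrant.

\subsection{Comparison with Quillen's homotopies}

\begin{para}\emph{Quillen's 2-category.}
We recall the definitions of \cite[\S\S I.1--I.2]{quillen}, with the conventions of \cite[\S\S14--15]{helfer}. Let $f,g\colon A\to B$. A \emph{right homotopy} from $f$ to $g$ is a lift $k\colon A\to B^I$ of $\br{f,g}$ to a path object. A \emph{left homotopy} is an extension $\ell\colon A\times I\to B$ of $[f,g]$ to a cylinder. They \emph{correspond} if there is a map $H\colon A\times I\to B^I$ with
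\[
  H\partial_1=k,\qquad H\partial_2=sg,\qquad\br{d_1,d_2}H=\br{\ell,g\sigma}.
\]
Every homotopy of either kind corresponds to one of the other kind \cite[\S I.2]{quillen}.

Right homotopies $k\colon A\to B^I$ and $k'\colon A\to B^{I'}$ from $f$ to $g$ are \emph{homotopic} if $\br{s,s'}$ has a factorization
\begin{equation}\label{eq:J}
  B\xrightarrow{\ t\ }J\xrightarrow{\ \br{j,j'}\ }B^I\times_{B\times B}B^{I'},
\end{equation}
with $t$ a weak equivalence and $\br{j,j'}$ a fibration, such that $\br{k,k'}$ lifts to $J$. Quillen's 2-cells are the classes of right homotopies under this relation. A left homotopy represents the class of any right homotopy corresponding to it.

If $k$ goes from $f$ to $g$ and $k'$ from $g$ to $h$, their vertical composite is $\br{k,k'}\colon A\to B^I\times_BB^{I'}$. Here the pullback, formed along $d_2$ and $d_1'$, is a path object by way of $\br{s,s'}$ and the two outer endpoints \cite[\S I.1, dual of Lemma~3]{quillen}. Whiskering with $x\colon A'\to A$ is $k\mapsto kx$, and whiskering with $u\colon B\to C$ is $\ell\mapsto u\ell$.
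\end{para}

\begin{defn}
To a right homotopy $k$ and a left homotopy $\ell$ from $f$ to $g$ we assign the 2-cells
\[
  [k]=s^{-1}k,\qquad[\ell]=g\,\partial_2^{-1}\partial_1,
\]
computed in $\Ho(\M/B\times B)$. The second is the zigzag
\[
  (A,\br{f,g})\xrightarrow{\partial_1}(A\times I,\br{\ell,g\sigma})\xleftarrow{\partial_2}(A,\br{g,g})\xrightarrow{g}(B,\Delta_B).
\]
If $k$ and $\ell$ correspond through $H$, then $s^{-1}H=g\partial_2^{-1}$, and so $[k]=s^{-1}H\partial_1=[\ell]$.
\end{defn}

\begin{thm}
On the cofibrant-fibrant objects of $\M$, the assignment $k\mapsto[k]$ is an isomorphism from Quillen's 2-category to the one given by Theorems~\ref{thm:main} and~\ref{thm:model}.
\end{thm}

\begin{proof}
\emph{The 2-cells.} Every 2-cell has the form $[k]$, by (M3) in $\M/B\times B$. If $\br{k,k'}$ lifts to $K\colon A\to J$ in \eqref{eq:J}, then $[k]=t^{-1}K=[k']$, because $jt=s$ and $j't=s'$. Conversely, suppose that $[k]=[k']$, and choose any factorization \eqref{eq:J}. In the homotopy category we have $jt[k]=k$ and $j't[k]=k'$. By (M2), $t[k]$ is therefore a lift of $\br{k,k'}$ there. By (M3), $\br{k,k'}$ has a lift in $\M$.

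\emph{Vertical composition.} Regard $W=B^I\times_BB^{I'}$ as an object over $B^3$ by its three endpoint maps. Its two projections, followed by $s^{-1}$ and $s'^{-1}$, are elements $e\in\Eq(\pi_1,\pi_2)$ and $e'\in\Eq(\pi_2,\pi_3)$ at stage $W$. Then $m=\tr(e,e')\in\Eq(\pi_1,\pi_3)$ is a morphism in $\Ho(\M/B\times B)$ from the path object $W$ to $(B,\Delta_B)$. Naturality of $\tr$ along $\br{s,s'}\colon\top_B\to W$ and $\br{k,k'}\colon\top_A\to W$ gives
\[
  m\br{s,s'}=\tr(\refl,\refl)=\id_B,\qquad m\br{k,k'}=[k']\cdot[k].
\]
Hence $[k']\cdot[k]=\br{s,s'}^{-1}\br{k,k'}=[\br{k,k'}]$. Also $[sf]=1_f$.

\emph{Horizontal composition.} This is determined by vertical composition and whiskering. By Definition~\ref{defn:homotopy}, $([k]\circ1_x)_a=[k]_{xa}$, so $[k]\circ1_x=[kx]$. Next, the square $(u,u\times u)\colon\Eq_B\to\Eq_C$ takes $\refl_b$ to $\refl_{ub}$, so it is $\check\gamma$ for $\gamma=1_u$. Therefore
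\[
  1_u\circ[\ell]=u\,(u\times u)_!(g\,\partial_2^{-1}\partial_1)=ug\,\partial_2^{-1}\partial_1=[u\ell].\qedhere
\]
\end{proof}

\begin{para}\emph{Spaces.}
Let $\M=\Top$, with either Quillen's model structure or Str{\o}m's \cite{strom}. In the latter, every space is cofibrant and fibrant. Use the path object $B^{[0,1]}$ and the cylinder $A\times[0,1]$. By (M3), the 2-cells are the ordinary homotopies, up to homotopy relative to their ends. Concatenation of paths is a map $c\colon W\to B^{[0,1]}$ over $B\times B$ with $c\br{s,s}=s$, so $[k']\cdot[k]=[c\br{k,k'}]$. Likewise, $u^{[0,1]}s=su$ gives $1_u\circ[k]=[u^{[0,1]}k]$. We thus recover the usual 2-category of spaces.
\end{para}

\end{document}
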